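\documentclass[12pt, a4paper]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{On the uniqueness of Gibbs states for random surfaces with self-decomposable increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the random surface $\phi:\Z^d\to\R^m$, $d\ge2$, with formal density
\[
\prod_{x\sim x'}p(\phi_x-\phi_{x'}),
\]
where $p$ is a symmetric self-decomposable density. The potential $-\log p$ is in general not convex, and for non-convex potentials several phases of zero tilt may coexist. Under a non-degeneracy condition on the driving L\'evy process, we prove that this does not happen: there is at most one tempered ergodic gradient Gibbs measure of zero tilt, and exactly one if $p$ has finite variance. No parameter is required to be small. When $p$ is an isotropic stable density of any index $\alpha\in(0,2)$, there is exactly one translation invariant gradient Gibbs measure of finite energy, with no restriction on the tilt.

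\bigskip
\noindent{\it Keywords:} gradient Gibbs measures, non-convex potentials, self-decomposable laws, stable laws, Ginibre inequality.

\medskip
\noindent{\it AMS subject classifications: 60K35, 60E07, 82B20}
\end{abstract}

\section{Introduction}

Let $Y=(Y_t,t\ge0)$ be a symmetric L\'evy process in $\R^m$. Its law is described by $\E[e^{i\xi\cdot Y_t}]=e^{-t\psi(\xi)}$, where
\begin{equation}\label{psi}
\psi(\xi)=\sum_{i=1}^m(\sigma_i\cdot\xi)^2+\int_{\R^m}\big(1-\cos(z\cdot\xi)\big)\nu(\dd z).
\end{equation}
Here $\sigma_1,\dots,\sigma_m\in\R^m$, and $\nu$ is a symmetric measure on $\R^m\setminus\{0\}$ which integrates $1\wedge|z|^2$. A function of the form (\ref{psi}), on any Euclidean space, will be called a symmetric L\'evy exponent. If $\int_{|z|>1}\log|z|\,\nu(\dd z)<\infty$, then the integral $X=\int_0^\infty e^{-t}\dd Y_t$ converges and
\begin{equation}\label{Psi}
\E[e^{i\xi\cdot X}]=e^{-\Psi(\xi)},\qquad \Psi(\xi)=\int_0^1\psi(s\xi)\frac{\dd s}{s}.
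\end{equation}
The laws obtained in this way are exactly the symmetric self-decomposable laws, see Section 17 in Sato \cite{Sato}. They include the symmetric stable laws, for which $\psi=\alpha\Psi$, and Student's laws.

Suppose that $X$ has a density $p$. Our object is the field $\phi:\Z^d\to\R^m$ in which every pair of neighbours $x,x'$ carries the weight $p(\phi_x-\phi_{x'})$. For $d=1$ this is a random walk. For $d\ge2$ it is the gradient model with potential
\[
V(x)=\log\frac{p(0)}{p(x)},
\]
and the first question about it is how many Gibbs states it has.

For uniformly convex potentials, Funaki and Spohn \cite{FS} showed that there is exactly one tempered ergodic gradient Gibbs measure of each tilt. General convex potentials were treated by Sheffield \cite{Sh}. Without convexity the conclusion can fail. Biskup and Koteck\'y \cite{BK} found two ergodic states of zero tilt on $\Z^2$ when $p$ is a suitable mixture of two centred Gaussian densities. This raises the problem of finding conditions, weaker than convexity or different from it, which exclude coexistence.

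Cotar and Deuschel \cite{CD} proved uniqueness for a class of perturbations of convex potentials. For a mixture of two Gaussian densities, Buchholz \cite{Bu} proved uniqueness at zero tilt outside a countable set of values of the mixing parameter. Disordered models of this kind are studied in \cite{BC}. More is known about fluctuations, see \cite{BiS,BrS,Ye,Se} and the recent work of Buchholz, Cotar and Schweiger \cite{BCS}, which also constructs ergodic states of zero tilt. We know of no uniqueness theorem which covers the stable laws. Their potentials grow only logarithmically, and for $\alpha$ close to $2$ the density consists of a nearly Gaussian core and a broad tail of small mass, much as in \cite{BK}.

Here we show that self-decomposability excludes coexistence. The Fourier dual of the model is a ferromagnet in the sense of Ginibre \cite{Gi}. For ferromagnets it is classical that uniqueness follows if the energy does not jump as a function of the couplings, see Lebowitz \cite{Le} and Messager, Miracle-Sol\'e and Pfister \cite{MMP}. That argument usually leaves a countable set of exceptional parameters. Our observation is that, by (\ref{Psi}), a dilation of the field increases all the couplings, while its effect on the partition function is explicit. So there is no exceptional set.

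Section 2 contains the statements: a large deviation bound on arbitrary finite graphs, the uniqueness theorem and two corollaries. The proofs are given in Section 3, and examples are discussed in Section 4.

\section{Main results}

We work throughout under the following assumption.\\

\noindent{\bf (A)} {\it $\psi(\xi)\to\infty$ as $|\xi|\to\infty$, and $\nu$ is not carried by a proper linear subspace of $\R^m$.}\\

By (\ref{Psi}) and (A), $\Psi(\xi)/\log|\xi|\to\infty$. Hence $\widehat p=e^{-\Psi}$ decays faster than any power, and $p$ is smooth and maximal at $0$. We will see in Lemma \ref{dual} that $p>0$.

Our observables are built from a compound Poisson factor of $p$. Let $\nu_0$ be the restriction of $\nu$ to $\{|z|>r_0\}$, where $r_0>0$ is fixed so small that the support of $\nu_0$ spans $\R^m$. Let $\lambda$ be the mass of $\nu_0$, and let $\rho$ be the compound Poisson law given by
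\begin{equation}\label{rho}
\widehat\rho(\xi)=\exp\left\{-\int\nu_0(\dd z)\int_0^1\big(1-\cos(sz\cdot\xi)\big)\dd s\right\}\in[e^{-2\lambda},1].
\end{equation}
Comparing (\ref{rho}) with (\ref{Psi}), we see that $p=q*\rho$, where $q$ is a symmetric infinitely divisible density and $0<\widehat q\le e^{2\lambda}\widehat p$. For $k\ge1$ and a Borel function $u:(\R^m)^k\to[-1,1]$, put
\begin{equation}\label{fu}
f_u(\eta)=\frac1{p^{\otimes k}(\eta)}\int u(J)\,q^{\otimes k}(\eta-J)\,\rho^{\otimes k}(\dd J),\qquad \eta\in(\R^m)^k.
\end{equation}
This is a conditional expectation of $u$, so $|f_u|\le1$.

Let $G$ be a finite connected graph with a root $o$ and a set $E$ of $n$ oriented edges. Multiple edges are allowed. For $e=(x,x')$ write $\nabla\phi_e=\phi_{x'}-\phi_x$. Given $y\in(\R^m)^E$, let $Q_y$ be the image of the measure
\[
\prod_{e\in E}p(\nabla\phi_e+y_e)\prod_{x\ne o}\dd\phi_x,\qquad \phi_o=0,
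\]
under $\phi\mapsto\eta=\nabla\phi+y$. Let $Z(y)$ be its total mass, and let $\E_G$ denote expectation under $Q_0/Z(0)$. The vector $y$ will encode boundary conditions. Our first result holds uniformly in $G$ and $y$.

\begin{theorem}\label{LD}
For every $k\ge1$ and $\delta>0$ there is $c>0$ with the following property. For every $G$, $y$ and $u$ as above, and all pairwise disjoint ordered sets $B_1,\dots,B_K$ of $k$ edges,
\[
Q_y\bigg(\Big|\sum_{j=1}^K\Big(f_u(\eta_{B_j})-\E_G\big[f_u(\eta_{B_j})\big]\Big)\Big|>\delta n\bigg)\le2e^{-cn}Z(0).
\]
\end{theorem}

We now turn to $\Z^d$, $d\ge2$. A gradient field is a family $\eta=\nabla\phi$ indexed by the positively oriented edges, and we normalize $\phi$ by $\phi_0=0$. For a finite set $\Lambda\subset\Z^d$ let
\[
Z_\Lambda(\phi)=\int\prod_{e\cap\Lambda\neq\emptyset}p(\nabla\phi'_e)\prod_{x\in\Lambda}\dd\phi'_x,\qquad\text{where }\phi'=\phi\text{ off }\Lambda.
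\]
A law on gradient fields is a \emph{gradient Gibbs measure} if, for every finite $\Lambda$, its conditional law given the differences $\phi_x-\phi_{x'}$, $x,x'\notin\Lambda$, is obtained by normalizing this integrand. A translation invariant law is \emph{tempered} if $\E|\eta_e|^2<\infty$, and it has \emph{zero tilt} if $\E[\eta_e]=0$, for every edge $e$.

Let $\Lambda_L=\{1,\dots,L\}^d$. We call a law on gradient fields \emph{flat} if
\begin{equation}\label{flat}
\frac1{L^d}\log\frac{Z_{\Lambda_L}(\phi)}{Z_{\Lambda_L}(0)}\longrightarrow0\qquad\text{in probability, as }L\to\infty.
\end{equation}
In words, its boundary values have the same free energy as the zero boundary condition.

\begin{theorem}\label{main}
There is exactly one flat translation invariant gradient Gibbs measure $\mu$. It is ergodic, it is invariant under $\eta\mapsto-\eta$, and each $\eta_e$ has a density bounded by a constant multiple of $p$. Moreover, the measures $Q_0/Z(0)$ on the tori $(\Z/T\Z)^d$ converge locally weakly to $\mu$ as $T\to\infty$.
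\end{theorem}

Flatness follows from the usual moment conditions. The first consequence is the theorem of Funaki and Spohn at zero tilt, with self-decomposability in place of convexity.

\begin{corollary}\label{zero}
Every tempered ergodic gradient Gibbs measure of zero tilt is equal to $\mu$. If $\int|x|^2p(x)\dd x<\infty$, then there is exactly one such measure.
\end{corollary}

When the tails of $p$ are heavy, no condition on the tilt is needed.

\begin{corollary}\label{heavy}
Suppose that $V(x)\le\omega(|x|)$, where $\omega:[0,\infty)\to[0,\infty)$ is concave and non-decreasing, and $\omega(r)=o(r)$ as $r\to\infty$. Then every translation invariant gradient Gibbs measure with $\E[\omega(|\eta_e|)]<\infty$ for all $e$ is equal to $\mu$.

In particular, let $p$ be an isotropic stable density of index $\alpha\in(0,2)$. Then there is exactly one translation invariant gradient Gibbs measure with $\E[V(\eta_e)]<\infty$ for all $e$, and there is none with integrable gradients and non-zero tilt.
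\end{corollary}

The symmetry of $p$ is essential for our method. We prove nothing about states of non-zero tilt when $V$ grows at least linearly.

\section{Proofs}

We begin with two lemmas. The first is a form of Ginibre's method of duplicate variables \cite{Gi}. Inequality (\ref{MMP}) is a quantitative variant of the comparison of two states in \cite{MMP}.

\begin{lemma}\label{dup}
Let $\Phi$ be a symmetric L\'evy exponent on a Euclidean space $W$, with $e^{-\Phi}$ integrable. Let $A_+,A_-$ be positive, bounded, continuous, even functions such that $(a,b)\mapsto A_+(a-b)A_-(a+b)$ is a positive semi-definite kernel. Let $\xi$ and $\xi'$ be independent, with densities proportional to $A_+e^{-\Phi}$ and $A_-e^{-\Phi}$, and define $a,b$ by $\xi=a-b$, $\xi'=a+b$. Then
\[
(F,F'):=\E[F(a)F'(b)]
\]
is a positive semi-definite symmetric form on bounded continuous real functions. If $g_+$ and $g_-$ are the characteristic functions of $\xi$ and $\xi'$, then $\Delta:=g_+-g_-\ge0$ and
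\begin{equation}\label{MMP}
\big|g_+(v+w)g_-(v)-g_-(v+w)g_+(v)\big|\le\sqrt{2\Delta(w)},\qquad v,w\in W.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the quadratic part of $\Phi$ and $\Pi$ its L\'evy measure. Then
\[
\Phi(a-b)+\Phi(a+b)=2\Gamma(a)+2\Gamma(b)+2\int\big(1-\cos(w\cdot a)\cos(w\cdot b)\big)\Pi(\dd w).
\]
Positive semi-definite kernels are stable under sums, products and pointwise limits. Expanding the exponential, we see that $e^{-\Phi(a-b)-\Phi(a+b)}$ is such a kernel when $\Pi$ is finite. The general case follows by truncating $\Pi$. The joint density of $(a,b)$ is therefore a continuous, integrable, positive semi-definite kernel, which gives the first claim.

Put $s_w(a)=\sin(w\cdot a)$. We have
\[
\begin{split}
w\cdot a-(w+2v)\cdot b&=(v+w)\cdot\xi-v\cdot\xi',\\
w\cdot a+(w+2v)\cdot b&=(v+w)\cdot\xi'-v\cdot\xi.
\end{split}
\]
Since $\xi$ and $\xi'$ are independent and symmetric, it follows that
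\[
2(s_w,s_{w+2v})=g_+(v+w)g_-(v)-g_-(v+w)g_+(v).
\]
For $v=0$ this reads $\Delta(w)=2(s_w,s_w)\ge0$. The Cauchy--Schwarz inequality and the bound $(s_{w+2v},s_{w+2v})\le1$ now give (\ref{MMP}).
\end{proof}

Let $\mathcal C\subset(\R^m)^E$ be the orthogonal complement of the space of gradients, that is, the space of divergence-free flows on $G$. Its dimension $N$ is at most $mn$. Let $\pi$ be the probability measure on $\mathcal C$ with density proportional to $\prod_e\widehat p(\xi_e)$, and write $\lan\cdot\ran$ for its expectation. If a spanning tree is fixed, the values of $\xi$ off the tree are coordinates on $\mathcal C$. So $\pi$ is well defined and has moments of all orders.

Part (ii) of the next lemma is the standard duality between heights and flows, see for instance \cite{EL}. The doubling inequality used for (i) and the monotonicity used for (iii) are of the kind found by Regev and Stephens-Davidowitz \cite{RS} for periodic Gaussians and by Price \cite{Pr} for heat kernels on abelian groups.

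\begin{lemma}\label{dual}
\begin{itemize}
\item[(i)] There is $c_0<\infty$ such that $0\le V(x)\le c_0|x|^2$ for all $x$.
\item[(ii)] We have $Z(y)=Z(0)\lan\cos(y\cdot\xi)\ran$. Furthermore, let
\[
M_j(\xi)=\prod_{e\in B_j}\widehat\rho(\xi_e)^{-1}\int e^{iJ\cdot\xi_{B_j}}u(J)\,\rho^{\otimes k}(\dd J).
\]
Then for every real $t$,
\begin{equation}\label{mult}
\int\prod_{j=1}^K\big(1+tf_u(\eta_{B_j})\big)Q_y(\dd\eta)=Z(0)\Big\lan e^{-iy\cdot\xi}\prod_{j=1}^K\big(1+tM_j(\xi)\big)\Big\ran.
\end{equation}
\item[(iii)] Let $R$ be the cosine transform of a finite positive measure on $(\R^m)^E$. Then
\[
\frac{\lan\cos(w\cdot\xi)\,e^{R}\ran}{\lan e^{R}\ran}\ge\exp\Big\{-\sum_{e\in E}V(w_e)\Big\},\qquad w\in(\R^m)^E.
\]
\end{itemize}
In particular,
\begin{equation}\label{twist}
\exp\Big\{-\sum_{e\in E}V(y_e)\Big\}\le\frac{Z(y)}{Z(0)}\le1.
\end{equation}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{dup} with $\Phi=\Psi$ and $A_\pm=1$, so that $g_\pm=g:=p/p(0)$. For $F(a)=\cos(2x\cdot a)$ we have $(F,1)=g(x)^2$ and $(F,F)=g(2x)$. Hence $g(2x)\ge g(x)^4$. Since $\widehat p$ has a finite second moment, $g(x)\ge1-c_0|x|^2$ for some $c_0$. For large $l$ we get
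\[
g(x)\ge g(2^{-l}x)^{4^l}\ge\big(1-c_04^{-l}|x|^2\big)^{4^l}.
\]
Letting $l\to\infty$ gives $g(x)\ge e^{-c_0|x|^2}$.

(ii) Fix a spanning tree $\mathcal T$. We claim that
\begin{equation}\label{Zy}
Z(y)=(2\pi)^{-N}\int_{\mathcal C}e^{-iy\cdot\xi}\prod_{e\in E}\widehat p(\xi_e)\prod_{e\notin\mathcal T}\dd\xi_e.
\end{equation}
Adding a gradient to $y$ changes neither side, so we may assume that $y=0$ on $\mathcal T$. Use $(\nabla\phi_e)_{e\in\mathcal T}$ as variables of integration, and insert the Fourier inversion formula in each factor with $e\notin\mathcal T$. Extend $(\xi_e)_{e\notin\mathcal T}$ to an element $\xi$ of $\mathcal C$. Then $\sum_{e\notin\mathcal T}\xi_e\cdot\nabla\phi_e=-\sum_{e\in\mathcal T}\xi_e\cdot\nabla\phi_e$, and Fubini's theorem yields (\ref{Zy}).

The same formula holds with $q$ in place of $p$. We apply it at $y-J$ and integrate against $\prod_j(1+tu(J_{B_j}))\,\rho^{\otimes E}(\dd J)$. Since $\widehat q=\widehat p/\widehat\rho$, this gives (\ref{mult}).

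(iii) Every $\xi\in(\R^m)^E$ is, in a unique way, the sum of an element of $\mathcal C$ and a vector $\zeta(\xi)$ supported on $\mathcal T$. Apply Lemma \ref{dup} on $W=(\R^m)^E$ with
\[
\Phi(\xi)=\sum_e\Psi(\xi_e),\qquad A_+=e^{R-l|\zeta|^2},\qquad A_-=1.
\]
This is allowed because $A_+$ is a positive definite function. We obtain $g_+(w)\ge g_-(w)=\exp\{-\sum_eV(w_e)\}$. Now rescale $\zeta$ by $\sqrt l$ and let $l\to\infty$. Since $e^{-\Phi}\le\prod_{e\notin\mathcal T}\widehat p(\xi_e)$, dominated convergence shows that $g_+(w)$ tends to the left hand side of (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{LD}]
Put
\[
R_j(\xi)=\prod_{e\in B_j}\widehat\rho(\xi_e)^2\in(0,1],\qquad R=\sum_{j=1}^KR_j.
\]
Then $R(\xi)=\int\cos(w\cdot\xi)\,\varrho(\dd w)$, where $\varrho$ is the sum over $j$ of the measures $(\rho*\rho)^{\otimes k}$ placed on the coordinates $B_j$. For $\eps\in(0,1]$, let $\lan\cdot\ran_\pm$ be the expectations of the probability measures proportional to $e^{\pm\eps R}\pi$. Let $g_\pm$ be their characteristic functions, viewed as functions on $(\R^m)^E$. Since
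\begin{equation}\label{sinsin}
R(a-b)-R(a+b)=2\int\sin(w\cdot a)\sin(w\cdot b)\,\varrho(\dd w),
\end{equation}
Lemma \ref{dup} applies on $W=\mathcal C$ with $A_\pm=e^{\pm\eps R}$.

We proceed in three steps. A dilation argument shows that the two measures give almost the same mean to $\psi(\xi_e)$. From this we deduce that they give almost the same mean to $R$. Finally we return to the variables $\eta$.

\emph{Step 1}. For $s>0$, the integral
\[
\int_{\mathcal C}\exp\Big\{-\sum_e\Psi(s\xi_e)\pm\eps R(s\xi)\Big\}\dd\xi
\]
is a constant multiple of $s^{-N}$. By (\ref{Psi}), $s\,\partial_s\Psi(s\xi)=\psi(s\xi)$. By (\ref{rho}),
\[
\big|s\,\partial_s\log\widehat\rho(s\xi)\big|=\left|\int\Big(\cos(sz\cdot\xi)-\frac{\sin(sz\cdot\xi)}{sz\cdot\xi}\Big)\nu_0(\dd z)\right|\le2\lambda,
\]
so that $|s\,\partial_sR(s\xi)|\le4\lambda kK\le4\lambda n$. We may differentiate under the integral at $s=1$, because $\psi$ grows at most quadratically and $\Psi(s\xi)\ge\Psi(\xi/2)$ for $s\ge1/2$. We get
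\[
\Big|\sum_e\lan\psi(\xi_e)\ran_\pm-N\Big|\le4\lambda\eps n.
\]
Let $D_e=\lan\psi(\xi_e)\ran_--\lan\psi(\xi_e)\ran_+$. Then
\begin{equation}\label{equi}
\sum_e\lan\psi(\xi_e)\ran_-\le(m+4\lambda)n,\qquad\sum_eD_e\le8\lambda\eps n.
\end{equation}
Write $z_{[e]}$ for the vector equal to $z$ on the edge $e$ and to $0$ elsewhere. By (\ref{psi}),
\begin{equation}\label{De}
D_e=\sum_{i=1}^m\lim_{s\to0}\frac{2\Delta\big((s\sigma_i)_{[e]}\big)}{s^2}+\int\Delta(z_{[e]})\,\nu(\dd z).
\end{equation}
By Lemma \ref{dup}, every term on the right is non-negative. This is the point where self-decomposability is essential: the radial derivative $\psi$ of $\Psi$ is again a L\'evy exponent.

\emph{Step 2}. We claim that for all $\tau,\gamma>0$ there is $\vartheta>0$, independent of $G$, of the sets $B_j$ and of $\eps$, such that
\begin{equation}\label{claim}
\sum_{e\in B_j}\lan\psi(\xi_e)\ran_-\le\tau\quad\text{and}\quad\sum_{e\in B_j}D_e\le\vartheta
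\qquad\Longrightarrow\qquad\lan R_j\ran_+-\lan R_j\ran_-\le\gamma.
\end{equation}
If not, there is a sequence of counterexamples with $\vartheta\to0$. In each of them we identify the offending set $B_j$ with $\{1,\dots,k\}$ and restrict $g_\pm$ to $(\R^m)^k$. Since $D_e\ge0$ and $\psi\to\infty$, the laws of $\xi_{B_j}$ under both measures form tight sequences. Along a subsequence they converge to laws with characteristic functions $\bar g_\pm$. As $R_j$ is a fixed bounded continuous function of $\xi_{B_j}$, we reach a contradiction once we show that $\bar g_+=\bar g_-$.

By Lemma \ref{dual}, $g_+(v)\ge e^{-c_0|v|^2}$. So the ratios $r=g_-/g_+$ converge pointwise to the continuous function $\bar r=\bar g_-/\bar g_+$, and (\ref{MMP}) gives
\begin{equation}\label{period}
|r(v+w)-r(v)|\le\sqrt{2\Delta(w)}\;e^{c_0|v|^2+c_0|v+w|^2}.
\end{equation}
Let $e\in B_j$. By (\ref{De}) and Fatou's lemma, the continuous non-negative function $z\mapsto(\bar g_+-\bar g_-)(z_{[e]})$ has zero integral against $\nu$. It therefore vanishes on the support of $\nu$. By (\ref{period}), $z_{[e]}$ is a period of $\bar r$ for every $z$ in that support.

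Next, take $w=(s\sigma_i)_{[e]}$ in (\ref{period}), divide by $s$ and let $s\downarrow0$. By (\ref{De}), the derivative of $r$ at $v$ along $(\sigma_i)_{[e]}$ is at most $\sqrt{D_e}\,e^{2c_0|v|^2}$ in absolute value. Integrating along lines and passing to the limit, we find that $(s\sigma_i)_{[e]}$ is a period of $\bar r$ for all real $s$.

The closed subgroup of $\R^m$ generated by the support of $\nu$ and the lines $\R\sigma_i$ is $\R^m$ itself. Indeed, otherwise there would be $\xi_0\ne0$ such that $z\cdot\xi_0\in2\pi\Z$ for all $z$ in this subgroup. Then $\psi(l\xi_0)=0$ for all $l\in\Z$, which contradicts (A). The periods of $\bar r$ form a closed group, so $\bar r$ is constant, equal to $\bar r(0)=1$. This proves (\ref{claim}).

By (\ref{equi}), the hypothesis of (\ref{claim}) fails for at most $(m+4\lambda)n/\tau+8\lambda\eps n/\vartheta$ indices $j$. For these we use $0\le R_j\le1$. Taking $\tau=(m+4\lambda)/\gamma$, we conclude that for every $\gamma>0$ there is $\eps_0>0$, independent of $G$ and of the sets $B_j$, such that
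\begin{equation}\label{gap}
\lan R\ran_+-\lan R\ran_-\le3\gamma n\qquad\text{for }0<\eps\le\eps_0.
\end{equation}

\emph{Step 3}. Write $\rho=e^{-\lambda}\exp_*(\Pi_0)$, where $\Pi_0$ is the L\'evy measure of $\rho$ and $\exp_*$ is the convolution exponential. The convolution inverse of $\rho$ is the signed measure $e^{\lambda}\exp_*(-\Pi_0)$, whose variation measure is at most $e^{2\lambda}\rho$. Put $C_0=e^{2\lambda k}$. It follows that $|M_j|\le C_0$ and that
\[
M(\xi):=\sum_{j=1}^K\mathrm{Re}\,M_j(\xi)=\int\cos(w\cdot\xi)\,\kappa(\dd w)
\]
for a signed measure $\kappa$ with $|\kappa|\le C_0\varrho$. Taking $y=0$ and a single set in (\ref{mult}), we also get
\begin{equation}\label{mean}
\E_G\big[f_u(\eta_{B_j})\big]=\lan\mathrm{Re}\,M_j\ran,\qquad\Big|\E_G\big[f_u(\eta_{B_j})\big]\Big|\le C_0\int|u|\,\dd\rho^{\otimes k}.
\end{equation}

Let $0<t\le1/2$ and $\eps=C_0t$. Let $\xi=a-b$ and $\xi'=a+b$ be independent with law $\pi$, and let $(\cdot,\cdot)$ be the form of Lemma \ref{dup} with $A_\pm=1$. Jensen's inequality and the analogue of (\ref{sinsin}) for $M$ give
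\[
\big\lan e^{t(M-\lan M\ran)}\big\ran\le\E\big[e^{t(M(\xi)-M(\xi'))}\big]
=\sum_{l\ge0}\frac{(2t)^l}{l!}\int\Big(\prod_{i=1}^ls_{w_i},\prod_{i=1}^ls_{w_i}\Big)\prod_{i=1}^l\kappa(\dd w_i).
\]
The integrands are non-negative, so the series can only increase when $\kappa$ is replaced by $C_0\varrho$. Therefore
\[
\big\lan e^{t(M-\lan M\ran)}\big\ran\le\lan e^{\eps R}\ran\lan e^{-\eps R}\ran\le\exp\big\{\eps\big(\lan R\ran_+-\lan R\ran_-\big)\big\},
\]
where the last inequality follows from the convexity of $s\mapsto\log\lan e^{sR}\ran$. Choose $\gamma=\delta/(6C_0)$ and $t\le\eps_0/C_0$. By (\ref{gap}), the right hand side is at most $e^{t\delta n/2}$.

Let $\Sigma$ be the centred sum in the statement of the theorem. We use $1+x\ge e^{x-x^2}$, valid for $|x|\le1/2$, on the left of (\ref{mult}), and $|1+z|\le e^{\mathrm{Re}\,z+|z|^2/2}$ on the right. Together with (\ref{mean}), this yields
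\[
\int e^{t\Sigma}\,\dd Q_y\le Z(0)\exp\Big\{t^2\big(1+C_0^2/2\big)n+t\delta n/2\Big\}.
\]
Take $t$ so small that also $t(1+C_0^2/2)\le\delta/4$. Markov's inequality gives $Q_y(\Sigma>\delta n)\le Z(0)e^{-t\delta n/4}$. The same bound for $-u$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S_L=\{0,\dots,L+1\}^d\setminus\Lambda_L$. This set is connected because $d\ge2$, and $|S_L|=O(L^{d-1})$. Let $G_L$ be the graph formed by the edges which meet $\Lambda_L$, with all vertices of $S_L$ merged into the root. It has $n\sim dL^d$ edges. If $\widetilde\phi$ is any field which agrees with $\phi$ on $S_L$, and $y=\nabla\widetilde\phi$, then $Z_{\Lambda_L}(\phi)=Z(y)$, and the conditional law in the definition of a Gibbs measure is $Q_y/Z(y)$. In particular, by (\ref{twist}),
\begin{equation}\label{ext}
0\le\log\frac{Z_{\Lambda_L}(0)}{Z_{\Lambda_L}(\phi)}\le\sum_{e\cap\Lambda_L\ne\emptyset}V(\nabla\widetilde\phi_e).
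\end{equation}

\emph{Step 1: uniqueness}. Let $\mu_1,\mu_2$ be flat translation invariant gradient Gibbs measures. Fix an ordered set $B$ of $k$ edges and a function $u$ as in (\ref{fu}). For large $L$, choose disjoint translates $B_1,\dots,B_K$ of $B$ inside $\Lambda_L$, with $K/L^d$ bounded away from $0$. Let $\Sigma$ be the centred sum of Theorem \ref{LD} for the graph $G_L$. By that theorem and the Gibbs property,
\[
\mu_i\big(|\Sigma|>\delta n\big)\le\int\min\left\{1,\;2e^{-cn}\frac{Z_{\Lambda_L}(0)}{Z_{\Lambda_L}(\phi)}\right\}\dd\mu_i.
\]
The right hand side tends to $0$ by (\ref{flat}). As $\delta$ is arbitrary and $|\Sigma|\le2n$, translation invariance gives
\[
\int f_u(\eta_B)\,\dd\mu_i=\lim_{L\to\infty}\frac1K\sum_{j=1}^K\E_{G_L}\big[f_u(\eta_{B_j})\big].
\]
This limit does not depend on $i$. By (\ref{mean}), its absolute value is at most $C_0\int|u|\,\dd\rho^{\otimes k}$.

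Let $h_i$ be the law of $\eta_B$ under $\mu_i$, divided by $p^{\otimes k}$. This is a locally finite measure. Put $H_i=h_i*q^{\otimes k}$. By (\ref{fu}), $\int f_u(\eta_B)\,\dd\mu_i=\int uH_i\,\dd\rho^{\otimes k}$. Since $u$ is arbitrary,
\begin{equation}\label{H}
H_1=H_2\le C_0\qquad\rho^{\otimes k}\text{-almost everywhere.}
\end{equation}

We check that Lebesgue measure is absolutely continuous with respect to $\rho$. The jumps of $\rho$ have the form $sz$, where $z$ has law $\nu_0/\lambda$ and $s$ is independent and uniform on $[-1,1]$. Take a basis of $\R^m$ in the support of $\nu_0$. There is $r_1>0$ such that $\sum_is_iz_i$ has a positive density on the centred ball of radius $r_1$ whenever $(z_1,\dots,z_m)$ is close to this basis. With positive probability the jumps consist of exactly $l$ such groups. Given their directions, the sum then has a positive density on the ball of radius $lr_1$. As $l$ is arbitrary, the assertion follows. Thus (\ref{H}) holds Lebesgue almost everywhere.

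Let $\chi\ge0$ be continuous with compact support. It is dominated by a multiple of $q^{\otimes k}*\mathbf 1_U$ for a large ball $U$. By (\ref{H}), the continuous functions $h_i*\chi$ are bounded and
\[
(h_1*\chi-h_2*\chi)*q^{\otimes k}=0.
\]
By Wiener's theorem, a bounded function vanishes almost everywhere if its convolution with an integrable function whose Fourier transform has no zeros is $0$. Since $\widehat q>0$, we get $h_1*\chi=h_2*\chi$ for all such $\chi$, and so $h_1=h_2$. As $B$ is arbitrary, $\mu_1=\mu_2$.

\emph{Step 2: existence}. Let $P_T$ be the measure $Q_0/Z(0)$ on the torus of side $T\ge L+3$. Let $O$ be the complement of $\Lambda_L\cup S_L$ in the torus, and define $Z_O(\phi)$ in the same way as $Z_{\Lambda_L}(\phi)$. Under $P_T$, the density of $(\phi_x)_{x\in S_L\setminus\{0\}}$ is proportional to
\begin{equation}\label{shell}
\frac{Z_{\Lambda_L}(\phi)}{Z_{\Lambda_L}(0)}\,\frac{Z_O(\phi)}{Z_O(0)}\prod_{e\subset S_L}p(\nabla\phi_e).
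\end{equation}
The bounds (\ref{twist}) apply to both ratios, with $y$ the gradient of the field equal to $\phi$ on $S_L$ and to $0$ elsewhere. If $|\phi_x|\le1$ on $S_L$, then (\ref{shell}) is at least $e^{-C|S_L|}$. Hence its integral is at least $e^{-C'|S_L|}$, with constants independent of $L$ and $T$. On the other hand, the second ratio is at most $1$. Integrating along a spanning tree of $S_L$ shows that the last product has integral at most $(1\vee p(0))^{d|S_L|}$. Therefore
\begin{equation}\label{torusflat}
P_T\Big(Z_{\Lambda_L}(\phi)<e^{-\delta L^d}Z_{\Lambda_L}(0)\Big)\le e^{-\delta L^d+C''L^{d-1}}.
\end{equation}
Repeat this argument with $\Lambda_L$ replaced by the empty set and $S_L$ by the two endpoints of an edge $e$. It shows that $\eta_e$ has density at most $Cp$ under $P_T$, uniformly in $T$.

The measures $P_T$ are thus tight. Every local weak limit point is carried by gradient fields, is invariant under translations and under $\eta\mapsto-\eta$, and satisfies the same density bound. By (\ref{Zy}) and (\ref{twist}), $Z_\Lambda(\phi)$ is continuous and positive. By Scheff\'e's lemma, the conditional laws in $\Lambda$ then depend continuously on the boundary values, so the Gibbs property passes to the limit. The event in (\ref{torusflat}) is open, so that bound also passes to the limit, and the limit is flat. By Step 1 there is only one limit point $\mu$.

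\emph{Step 3: ergodicity}. Let $I$ be a translation invariant event with $\mu(I)>0$. It agrees almost surely with a tail event (Proposition 14.9 in \cite{Ge}). Hence $\mu(\cdot\,|\,I)$ is a translation invariant gradient Gibbs measure. It is flat because it has a bounded density with respect to $\mu$. By Step 1 it equals $\mu$, and so $\mu(I)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{zero}]
We show that every tempered ergodic law of zero tilt is flat. Let $\mathbf e_1,\dots,\mathbf e_d$ be the unit vectors. By the mean ergodic theorem, $\phi_{l\mathbf e_i}/l$ converges in $L^2$ as $l\to\infty$. A unit translation changes $\phi_{l\mathbf e_i}-\phi_0$ by a difference of two gradient variables, so the limit is invariant under all translations. It is therefore equal to its mean, which is $0$. Joining $0$ to $x$ by $d$ segments parallel to the axes, we get
\[
\max_{x\in\Lambda_L\cup S_L}\E|\phi_x|^2=o(L^2).
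\]
Fix $\delta>0$ and let $\widetilde\phi_x=\big(1-\mathrm{dist}(x,S_L)/(\delta L)\big)_+\phi_x$. Its gradient vanishes on all but $O(\delta L^d)$ of the edges meeting $\Lambda_L$, and $|\nabla\widetilde\phi_e|\le|\eta_e|+|\phi_x|/(\delta L)$ for an endpoint $x$ of $e$. By (\ref{ext}) and Lemma \ref{dual}(i),
\[
\limsup_{L\to\infty}\frac1{L^d}\,\E\left[\log\frac{Z_{\Lambda_L}(0)}{Z_{\Lambda_L}(\phi)}\right]\le C\delta\max_e\E|\eta_e|^2.
\]
Letting $\delta\downarrow0$ proves (\ref{flat}), and Theorem \ref{main} gives the first assertion. If $p$ has finite variance, then $\mu$ is tempered by the density bound. It is ergodic, and it has zero tilt by symmetry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{heavy}]
The function $\omega$ is subadditive. Every $x\in S_L$ is joined to $0$ by a path of at most $l=d(L+1)$ edges. So for any $A>0$,
\[
\E[\omega(|\phi_x|)]\le\omega(lA)+l\max_e\E\big[\omega(|\eta_e|);\,|\eta_e|>A\big].
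\]
Letting first $L\to\infty$ and then $A\to\infty$, we see that $\max_{x\in S_L}\E[\omega(|\phi_x|)]=o(L)$. Take $\widetilde\phi=0$ on $\Lambda_L$ in (\ref{ext}). The right hand side is then at most $\sum_{x\in S_L}\omega(|\phi_x|)$, whose mean is $o(L^d)$. Hence the measure is flat and Theorem \ref{main} applies.

An isotropic stable law of index $\alpha<2$ satisfies (A), and its density is bounded above and below by constant multiples of $(1+|x|)^{-m-\alpha}$, see \cite{BG}. Thus $V(x)-(m+\alpha)\log(1+|x|)$ is bounded, and we may take $\omega(r)=C+(m+\alpha)\log(1+r)$. The measure $\mu$ satisfies $\E[V(\eta_e)]<\infty$ by the density bound. Finally, a translation invariant gradient Gibbs measure with integrable gradients has finite energy. It is then equal to $\mu$, so it is symmetric and its tilt is zero.
\end{proof}

\section{Examples}

\noindent{\bf Example 1.} Let $m=1$ and $\Psi(\xi)=|\xi|^\alpha$ with $1<\alpha<2$. The classical expansion of the stable density \cite{Zo} gives
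\[
p(x)=c_1x^{-1-\alpha}+c_2x^{-1-2\alpha}+O(x^{-1-3\alpha}),\qquad x\to\infty,
\]
with $c_1>0$ and $c_2=-\Gamma(2\alpha+1)\sin(\pi\alpha)/(2\pi)>0$. Hence $s\mapsto\log p(e^s)$ approaches its asymptote from above, and it cannot be concave. So $V$ is not convex even as a function of $\log|x|$. In particular, $p$ is not a Gaussian mixture whose log-variance has a log-concave density, which is the kind of structure exploited in \cite{BrS,Ye}. Corollary \ref{heavy} nevertheless gives a single translation invariant state of finite energy, in every dimension $d\ge2$.\\

\noindent{\bf Example 2.} Let $m=1$, $\theta,\ell>0$ and
\[
\psi(\xi)=\xi^2+\theta\big(1-e^{-\ell^2\xi^2/2}\big).
\]
Then $X$ is a centred Gaussian variable with random variance $1+\ell^2D$, where $D$ has the generalized Dickman law
\[
\E[e^{-tD}]=\exp\left\{-\frac\theta2\int_0^1(1-e^{-tv})\frac{\dd v}{v}\right\}.
\]
For small $\theta$ and large $\ell$, the variance is spread over widely separated scales, as in the model of Biskup and Koteck\'y. If $\theta\le1$, the limit law of $X/\ell$ as $\ell\to\infty$ has an unbounded density, so $V$ is not convex for large $\ell$. Assumption (A) holds and the variance is finite. By Corollary \ref{zero}, there is exactly one tempered ergodic state of zero tilt for every $\theta$ and $\ell$. Thus the transition of \cite{BK} disappears when the two-point law of the variance is replaced by this self-decomposable law.\\

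\noindent{\bf Example 3.} Let $V(x)=\beta\log(1+|x|^2)$ on $\R^m$, with $\beta>m/2$. Then $p$ is a Student density. It is a Gaussian mixture with inverse gamma variance, and it is self-decomposable, see Halgreen \cite{Ha}. With $\gamma=\beta-m/2$, the function $\widehat p(\xi)$ is proportional to $|\xi|^\gamma K_\gamma(|\xi|)$, where $K_\gamma$ is the modified Bessel function. Hence
\[
\psi(\xi)=|\xi|\frac{K_{\gamma-1}(|\xi|)}{K_\gamma(|\xi|)}\sim|\xi|\qquad\text{as }|\xi|\to\infty.
\]
There is no Gaussian part, so (A) holds. By Corollary \ref{heavy} and the density bound of Theorem \ref{main}, this vector-valued model has exactly one translation invariant state of finite energy at every inverse temperature $\beta>m/2$.

\end{document}
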